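\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\g}{\Gamma}
\newcommand{\Cst}{\mathrm{C}^{\ast}}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Alt}{Alt}
\title{Topological full groups and the $*$-regularity of group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
It is an open problem whether every discrete amenable group $G$ is $*$-regular, that is, whether every closed ideal of $\mathrm C^*(G)$ is the closure of its intersection with $\ell_1(G)$. We prove this for the topological full group of every Cantor minimal system and for its commutator subgroup, by determining all closed ideals of their $\mathrm C^*$-algebras. For the commutator subgroup, the ideals form a single chain, and each is generated by a projection in the group ring. The problem for arbitrary amenable groups remains open.
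\end{abstract}
\maketitle

\section{Introduction}

All groups in this paper are discrete, representations are unitary and non-zero, and ideals of $\Cst$-algebras are closed and two-sided. We write $\sigma\prec\pi$ for weak containment and $\sigma\sim\pi$ for weak equivalence. We ask how much of the ideal structure of $\Cst(G)$ is visible in $\ell_1(G)$.

\begin{defn}
A group $G$ is \emph{$*$-regular} if $I\cap\ell_1(G)$ is dense in $I$ for every ideal $I$ of $\Cst(G)$. It is \emph{$\Cst$-unique} if $\ell_1(G)$ has only one $\Cst$-norm.
\end{defn}

The first property implies the second, and the second implies amenability. See \cite{barnes} for equivalent formulations. The classical positive results are the following.

\begin{thm}[Boidol--Leptin--Sch\"urman--Vahle \cite{blsv}, Boidol \cite{boidol}]
Groups of polynomial growth and metabelian groups are $*$-regular.
\end{thm}

It is not known whether all discrete amenable groups are $*$-regular, or even $\Cst$-unique (see \cite{ln,ar}). The classical methods use either slow growth, which gives a smooth functional calculus in $\ell_1(G)$, or abelian normal subgroups. Simple amenable groups of exponential growth are therefore a natural test case.

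Such groups come from dynamics. Let $\g$ be a countable amenable group acting freely and minimally on the Cantor set $X$. The \emph{topological full group} $[[\g]]$ consists of the homeomorphisms of $X$ which agree locally with elements of $\g$. The \emph{alternating group} $A$ is the normal subgroup generated by the elements of order three.

\begin{thm}[Matui \cite{matui}, Juschenko--Monod \cite{jm}]\label{thmjm}
Let $\g=\IZ$. Then $[[\g]]$ is amenable, and its commutator subgroup is the simple group $A$. If the action is a subshift, then $A$ is finitely generated.
\end{thm}

For $k\ge0$, let $\rho_k$ be the permutation representation of $[[\g]]$, or of a subgroup, on $\ell_2(X^k)$. Here $X^k$ is regarded as a discrete set, and $\rho_0$ is trivial. Our first main result lists the ideals for the alternating group.

\begin{thm}\label{thm1}
Suppose that $A$ is amenable, as is the case for $\g=\IZ$. Then the non-zero ideals of $\Cst(A)$ form a chain
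\[
\Cst(A)=J_0\supsetneq J_1\supsetneq J_2\supsetneq\cdots,\qquad J_{k+1}=\ker\rho_k .
\]
For any elements $c_1,\dots,c_k$ of order three with pairwise disjoint supports, $J_k$ is generated by the projection
\[
\prod_{i=1}^k\Big(1-\frac{1+c_i+c_i^2}{3}\Big)\in\IC[A].
\]
In particular, $A$ is $*$-regular.
\end{thm}

For the full group, characters also enter. If $G$ acts on a space and $U$ is an open set, we write $G_U$ for the subgroup of elements acting trivially outside $U$. We call a group $A\le G\le[[\g]]$ \emph{admissible} if $G=A\,G_U$ for every non-empty clopen set $U$. Then $G/A$ is abelian, since any two cosets have representatives with disjoint supports. The group $A$ is admissible, and for $\g=\IZ$ so is every intermediate group (Lemma \ref{lemadm}). Our second main result is the following.

\begin{thm}\label{thm2}
Let $G$ be admissible.
\begin{enumerate}
\item Every irreducible representation of $G$ either weakly contains the regular representation or is weakly equivalent to $\chi\otimes\rho_k$ for some $k\ge0$ and $\chi\in\widehat{G/A}$.
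\item If $G$ is amenable, then
\[
(C_k)_{k\ge0}\longmapsto\bigcap_{k\ge0}\ \bigcap_{\chi\in C_k}\ker(\chi\otimes\rho_k)
\]
is a bijection from the decreasing, eventually empty sequences of closed subsets of $\widehat{G/A}$ onto the non-zero ideals of $\Cst(G)$.
\item If $G$ is amenable, then it is $*$-regular.
\end{enumerate}
In particular, the topological full group of every Cantor minimal system is $*$-regular.
\end{thm}

To our knowledge, these are the first $*$-regular finitely generated simple groups of exponential growth. We stress that the theorems settle the problem only for these groups, and not for all amenable groups.

The first step of the proof is elementary and holds more widely. A faithful action of $G$ on a Hausdorff space is \emph{micro-supported} if $G_U\ne\{e\}$ for every non-empty open set $U$. Weakly branch groups are examples.

\begin{prop}\label{propmicro}
If $G$ has a micro-supported action, then every representation which is injective on $\IC[G]$ weakly contains the regular representation. If $G$ is also amenable, then $\IC[G]$ and $\ell_1(G)$ have unique $\Cst$-norms.
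\end{prop}

Uniqueness of the $\Cst$-norm on group rings is studied in \cite{ak,scarparo}. The closest predecessor of Theorem \ref{thm1} is Zalesskii's work \cite{zal} on ideals in group rings of locally finite limits of alternating groups. Our use of Young diagrams with a long first row follows that work. The description of ideals by finite configurations of points parallels Matte Bon's classification \cite{mb} of the confined subgroups of topological full groups. Brix and Scarparo \cite{bs} studied the image of a full group in the groupoid $\Cst$-algebra, which corresponds to $\rho_1$.

Section \ref{pre} collects facts on full groups and finite alternating groups. In Section \ref{level} we prove Proposition \ref{propmicro} and define the level of a representation. In Section \ref{spec} we attach spectral measures to representations of finite level. In Section \ref{irr} we use them to prove Theorem \ref{thm2} (1). The ideals are determined in Section \ref{ideal}.

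\section{Preliminaries}\label{pre}

For $g\in[[\g]]$, put $\supp g=\{x\in X:gx\ne x\}$. This set is clopen because the action of $\g$ is free. For a non-empty clopen set $U$, let $A(U)$ be the group generated by the elements of order three supported in $U$. An element $c$ of order three has a \emph{base}, that is, a clopen set $B$ with $\supp c=B\sqcup cB\sqcup c^2B$. Hence $A(U)$ is Nekrashevych's alternating group of the transformation groupoid restricted to $U$, which is a minimal groupoid of germs.

\begin{thm}[Nekrashevych \cite{nek}]\label{thmnek}
The group $A(U)$ is simple for every non-empty clopen set $U$.
\end{thm}

We also use the following theorem. An equivalence relation is \emph{finite} if all its classes are finite.

\begin{thm}[Ornstein--Weiss \cite{ow}, Connes--Feldman--Weiss \cite{cfw}]\label{thmow}
Let a countable amenable group act by Borel automorphisms on a standard Borel space, and let $\mu$ be a Borel probability measure. On some invariant conull Borel set, the orbit relation is an increasing union of finite Borel equivalence relations.
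\end{thm}

This is usually stated for quasi-invariant measures. The form above follows by passing to a convex combination of all translates of $\mu$.

For a finite set $\Omega\subset X$, let $\Alt(\Omega)$ be the product of the alternating groups of the sets $\Omega\cap\g x$. A \emph{coherent system} $V$ on $\Omega$ consists of pairwise disjoint clopen neighborhoods $V_x$ of the points $x\in\Omega$ such that $V_{\gamma x}=\gamma V_x$ whenever $x,\gamma x\in\Omega$. There are arbitrarily small coherent systems. For $s\in\Alt(\Omega)$, let $s_V$ act on $V_x$ by the unique $\gamma\in\g$ with $\gamma x=s(x)$, and trivially outside $\bigcup_xV_x$. Then $s\mapsto s_V$ is an injective homomorphism $\Alt(\Omega)\to A$. Every orbit meets every non-empty open set in infinitely many points, so every such set supports an element of order three.

\begin{lem}\label{lemmove}
Let $x_1,\dots,x_m$ be distinct points and let $O_1,\dots,O_m$ be non-empty open sets. There is $a\in A$ with $ax_i\in O_i$ for all $i$.
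\end{lem}

\begin{proof}
Choose distinct points $y_i\in O_i\cap\g x_i$. For a sufficiently large $\Omega$, there is $s\in\Alt(\Omega)$ with $s(x_i)=y_i$ for all $i$. Take $a=s_V$.
\end{proof}

\begin{lem}\label{lemgerm}
If $h\in A$ fixes a finite set $P$ pointwise, then $h$ is a product of elements of order three which fix $P$ pointwise.
\end{lem}

\begin{proof}
Write $h=c_m\cdots c_1$ with each $c_j$ of order three. Put $P_0=P$, $P_j=c_jP_{j-1}$, $\Omega_j=\langle c_j\rangle P_{j-1}$ and $\Omega=\bigcup_j\Omega_j$. Let $s_j\in\Alt(\Omega)$ agree with $c_j$ on $\Omega_j$ and fix the other points. Choose a coherent system $V$ such that every $c_j$ is given by a single element of $\g$ on each $V_x$.

The set $\bigcup_{x\in\Omega_j}V_x$ is $c_j$-invariant, and $(s_j)_V$ is the restriction of $c_j$ to it. Thus $c_j=(s_j)_Vd_j$, where $d_j^3=e$ and $d_j$ fixes $P_{j-1}$ pointwise. Moving the $d_j$ to the right gives
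\[
h=(s_m\cdots s_1)_V\,d_m'\cdots d_1',\qquad d_j'=(s_{j-1}\cdots s_1)_V^{-1}\,d_j\,(s_{j-1}\cdots s_1)_V .
\]
Each $d_j'$ fixes $P$ pointwise. The permutation $s_m\cdots s_1$ fixes $P$ pointwise and is even on each orbit. It is therefore a product of $3$-cycles in $\Alt(\Omega\setminus P)$.
\end{proof}

\begin{lem}\label{lemadm}
If $\g=\IZ$, every group $A\le G\le[[\g]]$ is admissible.
\end{lem}

\begin{proof}
It is enough to treat $G=[[\g]]$. The kernel of the index homomorphism $G\to\IZ$ is a product of two subgroups which are increasing unions of finite products of symmetric groups \cite[\S4]{matui}. The first return map to $U$ has index one. So $G$ is generated by an element of $G_U$ and by involutions. By Lemma \ref{lemmove} and compactness, every involution is a product of restrictions to invariant clopen sets, each of which is conjugate under $A$ to an element of $G_U$. Hence $G_U$ maps onto $G/A$.
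\end{proof}

For a group element $c$ with $c^3=e$, we put
\[
p(c)=1-\tfrac13(1+c+c^2)=\tfrac13(1-c)(2+c).
\]
This is a projection, and $1-c=(1-c)p(c)$.

\begin{lem}\label{lemyoung}
Suppose that $\Omega\neq\emptyset$ and that every orbit which meets $\Omega$ meets it in at least $4(k+1)^2$ points. Let $W$ be an irreducible representation of $\Alt(\Omega)$ which annihilates $p(t_1)\cdots p(t_{k+1})$ for all pairwise disjoint $3$-cycles $t_1,\dots,t_{k+1}$. Then $W$ is contained in $\ell_2(\Omega^k)$.
\end{lem}

\begin{proof}
We use the Specht modules $S^\lambda$ and Schur functions $s_\lambda$ (see \cite[Chapter I]{mac}). As a polynomial in $x_0$, the function $s_\kappa(x_0,x)$ has degree $\kappa_1$ and leading coefficient $s_{(\kappa_2,\kappa_3,\dots)}(x)$. Thus $s_{(2,1)}^d$ has degree $2d$ and leading coefficient $s_{(1)}(x)^d$. It follows that $s_{(2d,\nu)}$ occurs in $s_{(2,1)}^d$ for every partition $\nu$ of $d$. By Frobenius reciprocity, the restriction of $S^{(2d,\nu)}$ to $S_3^d$ contains $(S^{(2,1)})^{\otimes d}$. On $S^{(2,1)}$ one has $p(t)=1$ for a $3$-cycle $t$. The branching rule now gives the following statement.
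\begin{itemize}
\item[$(*)$] If $\lambda_1\ge2d$ and $|\lambda|-\lambda_1\ge d$, then $p(t_1)\cdots p(t_d)$ is non-zero on $S^\lambda$ for some disjoint $3$-cycles $t_1,\dots,t_d$.
\end{itemize}
The irreducible constituents of $S^\lambda$ under the alternating group are conjugate under the symmetric group. Hence $(*)$ also holds for each of them.

Let $\Omega_v$ be the non-empty intersections of $\Omega$ with orbits, and write $W=\bigotimes_vW_v$. Each $W_v$ is a constituent of some $S^{\lambda^v}$. After transposing the diagram, we may assume that its first row is at least as long as its first column. Then $\lambda_1^v\ge2(k+1)$. Put $d_v=|\Omega_v|-\lambda^v_1$. By $(*)$ and the hypothesis, $\sum_v\min(d_v,k+1)\le k$, so $j=\sum_vd_v\le k$.

The module $S^{\lambda^v}$ has a non-zero vector fixed by the pointwise stabilizer of $d_v$ points. So it occurs in $\ell_2(\Omega_v^{d_v})$, and $W$ occurs in $\ell_2(\Omega^j)$. Tensoring with constant functions embeds the latter in $\ell_2(\Omega^k)$.
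\end{proof}

\section{The level of a representation}\label{level}

We begin with a form of the multiplicative domain argument of Archbold and Spielberg \cite{as}.

\begin{lem}\label{lemstate}
Let $\pi$ be a representation of a group $G$ and let $F\subset G$ be finite. For $g\in F$, let $h_g\in G$ and $h_g'=gh_gg^{-1}$. Suppose that all the elements $h_g,h_g'$ commute with each other and that $\pi\big(\prod_{g\in F}(h_g-h_g')\big)\ne0$. Then some state of $\Cst(G)$ vanishes on $\ker\pi$ and on $F$.
\end{lem}

\begin{proof}
The commutative $\Cst$-algebra generated by the $\pi(h_g)$ and $\pi(h_g')$ has a character which separates $\pi(h_g)$ from $\pi(h_g')$ for every $g\in F$. Extend it to a state of $\pi(\Cst(G))$, and let $\phi$ be its composition with $\pi$. The elements $h_g,h_g'$ lie in the multiplicative domain of $\phi$. Hence
\[
\phi(g)\phi(h_g)=\phi(gh_g)=\phi(h_g'g)=\phi(h_g')\phi(g),
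\]
and $\phi(g)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propmicro}]
Let $\pi$ be injective on $\IC[G]$ and let $F\subset G\setminus\{e\}$ be finite. The space has no isolated points, so there are non-empty open sets $U_g$ such that the sets $U_g$, $gU_g$ $(g\in F)$ are pairwise disjoint. Choose non-trivial $h_g\in G_{U_g}$. The expansion of $\prod_g(h_g-h_g')$ involves $2^{|F|}$ distinct group elements, so Lemma \ref{lemstate} applies. Letting $F$ increase, we see that the canonical trace vanishes on $\ker\pi$. Thus $\pi$ weakly contains the regular representation. If $G$ is amenable, the reduced and full norms agree, which gives the second assertion.
\end{proof}

From now on, $G$ is an admissible subgroup of $[[\g]]$.

\begin{defn}
A \emph{$k$-frame} is a tuple $\bc=(c_1,\dots,c_k)$ of elements of order three with pairwise disjoint supports. We put $p(\bc)=\prod_ip(c_i)$, with $p(\bc)=1$ if $k=0$. Let $J_k$ be the ideal of $\Cst(G)$ generated by these projections. The \emph{level} of a representation $\pi$ is $\sup\{k:\pi(J_k)\ne0\}$.
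\end{defn}

Given a frame $\bc$, we fix a base $B_i$ of each $c_i$ and put $Z=B_1\times\dots\times B_k$. For $z\in Z$, we write
\[
T_i(z)=\{z_i,c_iz_i,c_i^2z_i\},\qquad P(z)=\textstyle\bigcup_iT_i(z).
\]
For a clopen set $D_i\subset B_i$, let $c_i^{D_i}$ agree with $c_i$ on $D_i\cup c_iD_i\cup c_i^2D_i$ and be trivial elsewhere. A \emph{box} is a non-empty clopen product set $D=\prod_iD_i\subset Z$. It gives a frame $\bc^D=(c_i^{D_i})_i$. A \emph{grid} is a partition of $Z$ into boxes which comes from clopen partitions of the $B_i$.

\begin{lem}\label{lemgen}
For every $k$-frame $\bd$, the projection $p(\bd)$ generates $J_k$.
\end{lem}

\begin{proof}
Let $I$ be the ideal generated by $p(\bd)$, and put $U_i=\supp d_i$. By Theorem \ref{thmnek}, the element $1-d_i$ generates the augmentation ideal of $\IC[A(U_i)]$. The groups $A(U_i)$ commute with each other. Hence $I$ contains $\prod_i(1-g_i)$ for all $g_i\in A(U_i)$.

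Let $\bc$ be another $k$-frame. For $z\in Z$, Lemma \ref{lemmove} gives $a\in A$ with $aT_i(z)\subset U_i$ for all $i$. So $p(\bc^D)\in I$ for all boxes $D$ in some neighborhood of $z$. By compactness, this holds for all boxes of some grid. If $(D_{ij})_j$ is the corresponding partition of $B_i$, then $c_i=\prod_jc_i^{D_{ij}}$. All these elements commute, so telescoping expresses $\prod_i(1-c_i)$ as a sum of multiples of the $p(\bc^D)$. Thus $p(\bc)\in I$.
\end{proof}

Consequently, a representation of level $k$ annihilates $p(\bc)$ exactly when the frame $\bc$ has length greater than $k$.

\begin{prop}\label{propinf}
A representation of infinite level weakly contains the regular representation of $G$.
\end{prop}

\begin{proof}
In the proof of Proposition \ref{propmicro}, choose the $h_g$ of order three. Then $(h_g^{-1}h_g')_{g\in F}$ is a frame. So $\prod_g(h_g-h_g')$ is not annihilated, and the same argument applies.
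\end{proof}

\begin{lem}\label{lemrho}
For $\chi\in\widehat{G/A}$, the representation $\chi\otimes\rho_k$ has level $k$. Moreover, $\rho_k\prec\rho_{k+1}$.
\end{lem}

\begin{proof}
For a frame $\bc$ of any length, $\rho_k(p(\bc))\delta_x=0$ if some $\supp c_i$ contains no coordinate of $x$. This always happens when the length exceeds $k$. If the length is $k$ and $x_i\in\supp c_i$ for all $i$, then $\rho_k(p(\bc))\delta_x=\bigotimes_i\rho_1(p(c_i))\delta_{x_i}\ne0$.

For $k\ge1$, repeating a coordinate embeds $\rho_k$ in $\rho_{k+1}$. F{\o}lner sets of $\g$, placed in one orbit, give almost invariant vectors for $\rho_1$. Hence $\rho_0\prec\rho_1$.
\end{proof}

\section{Spectral measures}\label{spec}

In this section, $\sigma$ is a representation of $G$ on $\cH$ of finite level $k\ge1$, and $\bc$ is a $k$-frame.

\begin{lem}\label{lempvm}
There is a projection-valued Borel measure $Q$ on $Z$ with $Q(D)=\sigma(p(\bc^D))$ for every box $D$.
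\end{lem}

\begin{proof}
Suppose that one side of $D$, say $D_1$, is split into non-empty clopen sets $D'$ and $D''$. Put $q=\sigma\big(\prod_{i>1}p(c_i^{D_i})\big)$. Since $\sigma$ has level $k$, we have
\[
\sigma\big(p(c_1^{D'})p(c_1^{D''})\big)q=0 .
\]
So on each joint eigenspace of $c_1^{D'}$ and $c_1^{D''}$ in $q\cH$, at least one of them acts trivially. Their product is $c_1^{D_1}$, and therefore
\[
\sigma(p(c_1^{D_1}))q=\sigma(p(c_1^{D'}))q+\sigma(p(c_1^{D''}))q .
\]
Thus $Q$ is additive in each side of a box. It extends to a finitely additive projection-valued measure on clopen sets, hence to a $*$-homomorphism on $C(Z)$, and hence to a Borel measure.
\end{proof}

For $\xi\in Q(Z)\cH$, we define finite measures on $Z$ and on $X$ by
\[
\mu_\xi(Y)=\|Q(Y)\xi\|^2,\qquad \nu_\xi(U)=\int_Z|P(z)\cap U|\,d\mu_\xi(z).
\]
For $h\in G$, let $Z_h$ be the clopen set of those $z\in Z$ for which $h$ fixes $P(z)$ pointwise.

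\begin{lem}\label{lemloc}
For $h\in A$, one has $\sigma(h)Q(Z_h)=Q(Z_h)$. Consequently,
\begin{equation}\label{eqsupp}
\|\sigma(h)\xi-\xi\|^2\le4\nu_\xi(\supp h)\qquad(h\in A,\ \xi\in Q(Z)\cH).
\end{equation}
\end{lem}

\begin{proof}
Let $z\in Z_h$. By Lemma \ref{lemgerm}, $h$ is a product of elements $d$ of order three whose supports miss $P(z)$. For a small box $D\ni z$, each $(\bc^D,d)$ is a $(k+1)$-frame. Hence $\sigma(d)Q(D)=Q(D)$, and so $\sigma(h)Q(D)=Q(D)$. Finitely many such boxes cover $Z_h$, which proves the first assertion. The second follows from $\mu_\xi(Z\setminus Z_h)\le\nu_\xi(\supp h)$.
\end{proof}

\begin{lem}\label{lemchar}
If $\sigma$ is irreducible, there is $\chi\in\widehat{G/A}$ such that
\[
\sigma(h)Q(Z_h)=\chi(h)Q(Z_h)
\]
for every $h\in G$ and every $k$-frame.
\end{lem}

\begin{proof}
Call a sequence $(h_n)$ in $G$ \emph{vanishing} if each point of $X$ lies in only finitely many of the sets $\supp h_n$. Then $\nu(\supp h_n)\to0$ for every finite measure $\nu$. By admissibility, every coset $q\in G/A$ contains a vanishing sequence.

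Let $(h_n)$ and $(h_n')$ be two such sequences in $q$. For $\xi\in Q(Z)\cH$, inequality \eqref{eqsupp} gives
\[
\|\sigma(h_n)\xi-\sigma(h_m')\xi\|^2\le4\nu_\xi(\supp h_n\cup\supp h_m')\longrightarrow0\qquad(n,m\to\infty).
\]
As the frame varies, these vectors span a non-zero invariant subspace, which is dense. So $\sigma(h_n)$ converges strongly to an isometry $u(q)$ depending only on $q$.

Termwise products of vanishing sequences are vanishing, so $u$ is a homomorphism. For $g\in G$, the sequence $(gh_ng^{-1})$ is vanishing and lies in $q$, because $G/A$ is abelian. Hence $u(q)$ commutes with $\sigma(G)$ and is a scalar $\chi(q)$.

Finally, let $h\in q$ and $\xi\in Q(Z_h)\cH$. Then $\nu_\xi(\supp h)=0$. Applying \eqref{eqsupp} to $h_n^{-1}h$, we obtain $\sigma(h)\xi=\lim_n\sigma(h_n)\xi=\chi(q)\xi$.
\end{proof}

\section{Irreducible representations of finite level}\label{irr}

Let $\sigma$ be irreducible of finite level $k\ge1$. After tensoring with the inverse of the character in Lemma \ref{lemchar}, we may assume that
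\begin{equation}\label{eqfix}
\sigma(h)Q(Z_h)=Q(Z_h)\quad\text{for every $h\in G$ and every $k$-frame.}
\end{equation}
We show that $\sigma\sim\rho_k$ under this assumption.

\begin{prop}\label{proplow}
One has $\rho_k\prec\sigma$.
\end{prop}

\begin{proof}
For $x\in X^k$, put $\phi_x(g)=\langle\rho_k(g)\delta_x,\delta_x\rangle$. It suffices to show that every state $\phi_x$ vanishes on $\ker\sigma$. For fixed $g$, the value $\phi_x(g)$ is locally constant in $x$. The tuples whose coordinates lie in distinct orbits are dense, so we may assume that $x$ is such a tuple.

Let $F\subset G$ be finite. Choose disjoint clopen neighborhoods $W_i$ of $x_i$ such that, for each $g\in F$ and each $i$, either $g$ is trivial on $W_i$ or $gW_i$ misses $\bigcup_jW_j$. Take a frame $\bc$ with $\supp c_i\subset W_i$. By Lemma \ref{lemgen}, the range of $\sigma(p(\bc))$ contains a unit vector $\xi$.

If $g\in F$ fixes $x$, then $\sigma(g)\xi=\xi$ by \eqref{eqfix}. If $gx_i\ne x_i$, put $d=gc_ig^{-1}$. Then $(\bc,d)$ is a frame, so $\sigma(p(d))\xi=0$, whereas $\sigma(p(d))\sigma(g)\xi=\sigma(g)\xi$. Hence $\sigma(g)\xi\perp\xi$. Thus the vector state of $\xi$ agrees with $\phi_x$ on $F$.
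\end{proof}

For the reverse containment, fix a $k$-frame $\bc$ and a finite set $F\subset G$ containing $e$. Call a clopen set $O\subset Z$ \emph{good} if for every $\eta\in Q(O)\cH$ there is a vector $\eta'$ in a multiple of $\rho_k$ such that
\[
\langle\sigma(g)\eta,\eta\rangle=\langle\rho_k(g)\eta',\eta'\rangle\qquad(g\in F).
\]

\begin{lem}\label{lemgood}
Every non-empty finite set $C\subset Z$ is contained in a good set.
\end{lem}

\begin{proof}
Put $P=\bigcup_{z\in C}P(z)$. Choose a finite set $\Omega\supset FP$ as in Lemma \ref{lemyoung}, with at least two points outside $P$ in each orbit that it meets. For each $g\in F$, there is then $s_g\in\Alt(\Omega)$ which agrees with $g$ on $P$. Choose a coherent system $V$ on $\Omega$ so small that $V_{z_i}\subset B_i$ for $z\in C$, and that each $g\in F$ and each $c_i$ is given by a single element of $\g$ on each $V_x$. Let $O$ be the disjoint union of the boxes $\prod_iV_{z_i}$, $z\in C$.

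We let $\Alt(\Omega)$ act on $\cH$ by $s\mapsto\sigma(s_V)$. Let $t_{z,i}$ be the $3$-cycle $(z_i\ \,c_iz_i\ \,c_i^2z_i)$. Then $(t_{z,i})_V=c_i^{V_{z_i}}$. Hence $Q(O)$ is the image of
\[
r=\sum_{z\in C}\prod_{i=1}^kp(t_{z,i})\in\IC[\Alt(\Omega)].
\]
The element $(s_g)_V^{-1}g$ is trivial on $\bigcup_{x\in P}V_x$, and this set contains $P(z')$ for every $z'\in O$. By \eqref{eqfix}, we get
\[
\sigma(g)\eta=\sigma((s_g)_V)\eta\qquad(g\in F,\ \eta\in Q(O)\cH).
\]

Disjoint $3$-cycles in $\Alt(\Omega)$ give frames, and $\sigma$ has level $k$. By Lemma \ref{lemyoung}, the $\Alt(\Omega)$-module generated by $\eta$ embeds equivariantly and isometrically in a multiple of $\ell_2(\Omega^k)$. Let $\eta'$ be the image of $\eta$, so that $r\eta'=\eta'$.

The self-adjoint element $r$ annihilates $\delta_x$ unless, for some $z\in C$, the tuple $x$ has a coordinate in each of the $k$ disjoint sets $T_i(z)$. In that case $x\in P^k$. So $\eta'$ is supported on $P^k$, where $s_g$ agrees with $g$. It follows that
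\[
\langle\sigma(g)\eta,\eta\rangle=\langle s_g\eta',\eta'\rangle=\langle\rho_k(g)\eta',\eta'\rangle.\qedhere
\]
\end{proof}

Let $R$ be the set of pairs $(z,z')\in Z\times Z$ for which there are $g\in F$ and a permutation $\tau$ of $\{1,\dots,k\}$ with
\[
T_i(z)\cap gT_{\tau(i)}(z')\ne\emptyset\quad\text{for all }i.
\]
The set $R$ is closed, and for each $z'$ there are only finitely many $z$ with $(z,z')\in R$. It is contained in the orbit relation of the amenable group $\g^k\rtimes S_k$ acting on $X^k$.

\begin{lem}\label{lemorth}
If $Y,Y'\subset Z$ are Borel sets and $(Y\times Y')\cap R=\emptyset$, then $Q(Y)\sigma(g)Q(Y')=0$ for all $g\in F$.
\end{lem}

\begin{proof}
Let $(z,z')\notin R$ and $g\in F$. By Hall's marriage theorem, there are $I,I'\subset\{1,\dots,k\}$ with $|I|+|I'|>k$ such that $T_i(z)\cap gT_j(z')=\emptyset$ for $i\in I$ and $j\in I'$. For small boxes $D\ni z$ and $D'\ni z'$, the elements
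\[
c_i^{D_i}\quad(i\in I),\qquad g\,c_j^{D_j'}g^{-1}\quad(j\in I')
\]
form a frame of length greater than $k$. Hence $Q(D)\sigma(g)Q(D')\sigma(g)^{-1}=0$.

If $Y$ and $Y'$ are compact, then in a sufficiently fine grid this identity holds for every pair of boxes meeting $Y$ and $Y'$ respectively. Summing proves the lemma for compact sets. The general case follows from the inner regularity of $Q$.
\end{proof}

\begin{prop}\label{propup}
One has $\sigma\prec\rho_k$.
\end{prop}

\begin{proof}
Fix a unit vector $\xi\in Q(Z)\cH$. Let $F$ be as above and let $\varepsilon>0$. By Theorem \ref{thmow} and the finiteness of the sections of $R$, there is a finite Borel equivalence relation $E$ on $Z$ such that the Borel set
\[
Y=\{z'\in Z:(z,z')\in R\text{ implies }(z,z')\in E\}
\]
satisfies $\mu_\xi(Y)>1-\varepsilon$. Put $\xi'=Q(Y)\xi$.

There are only countably many clopen sets, so we can list the good sets as $O_1,O_2,\dots$. Let $W_m$ be the union of those $E$-classes for which $O_m$ is the first good set containing them. By Lemma \ref{lemgood}, the sets $W_m$ form a Borel partition of $Z$. Put $\eta_m=Q(W_m\cap Y)\xi$.

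For $l\ne m$, the set $W_l\times(W_m\cap Y)$ misses $R$. Lemma \ref{lemorth} therefore gives
\[
\langle\sigma(g)\xi',\xi'\rangle=\sum_m\langle\sigma(g)\eta_m,\eta_m\rangle=\sum_m\langle\rho_k(g)\eta_m',\eta_m'\rangle\qquad(g\in F),
\]
where $\eta'_m$ is provided by the goodness of $O_m$. Since $e\in F$, we have $\sum_m\|\eta_m'\|^2\le1$. The left side differs from $\langle\sigma(g)\xi,\xi\rangle$ by at most $2\sqrt\varepsilon$. As $F$ and $\varepsilon$ are arbitrary, the vector state of $\xi$ vanishes on $\ker\rho_k$. The vector $\xi$ is cyclic, so $\sigma\prec\rho_k$.
\end{proof}

\begin{cor}\label{corirr}
Every irreducible representation of $G$ of finite level $k$ is weakly equivalent to $\chi\otimes\rho_k$ for some $\chi\in\widehat{G/A}$.
\end{cor}

\begin{proof}
For $k\ge1$, combine Lemma \ref{lemchar} with Propositions \ref{proplow} and \ref{propup}. A representation of level zero factors through the abelian group $G/A$.
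\end{proof}

Together with Proposition \ref{propinf}, this proves Theorem \ref{thm2} (1).

\section{The ideal structure and $*$-regularity}\label{ideal}

It remains to separate the representations $\chi\otimes\rho_k$ by summable functions.

\begin{lem}\label{lemsep}
Let $C_0\supset C_1\supset\cdots$ be closed subsets of $\widehat{G/A}$, with $C_j=\emptyset$ for $j>n$. If $\chi\notin C_k$, there is $a\in\ell_1(G)$ such that $(\chi\otimes\rho_k)(a)\ne0$ and $(\chi'\otimes\rho_j)(a)=0$ for all $j$ and all $\chi'\in C_j$.
\end{lem}

\begin{proof}
The commutative Banach algebra $\ell_1(G/A)$ is regular. So it contains an element $f$ whose Fourier transform $\hat f(\chi')=\sum_qf(q)\chi'(q)$ vanishes on $C_k$ and equals $1$ at $\chi$. Choose a $k$-frame $\bc$ and non-empty clopen sets $U_0,\dots,U_n$ which are disjoint from each other and from the supports of $\bc$. By admissibility, each coset $q$ has a representative $h_{l,q}\in G_{U_l}$. Put
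\[
f_l=\sum_qf(q)h_{l,q},\qquad a=p(\bc)f_0f_1\cdots f_n\in\ell_1(G).
\]
The factors of $a$ commute. If $x\in X^j$ has no coordinate in $U_l$, then
\[
(\chi'\otimes\rho_j)(f_l)\delta_x=\hat f(\chi')\delta_x .
\]

Let $\chi'\in C_j$, so that $j\le n$. If $j<k$, then $\chi'\otimes\rho_j$ annihilates $p(\bc)$. If $j\ge k$, then $\hat f(\chi')=0$, and every $x\in X^j$ misses some $U_l$. In both cases $(\chi'\otimes\rho_j)(a)=0$. On the other hand, if $x\in X^k$ and $x_i\in\supp c_i$ for all $i$, then $(\chi\otimes\rho_k)(a)\delta_x=\rho_k(p(\bc))\delta_x\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (2) and (3)]
The map in (2) is injective by Lemma \ref{lemsep}. Each ideal in its image contains some $J_{n+1}$, and so is non-zero.

Let $I$ be a non-zero ideal of $\Cst(G)$. Since $G$ is amenable, Proposition \ref{propinf} shows that $J_{n+1}\subset I$ for some $n$. Put
\[
C_k=\{\chi\in\widehat{G/A}:I\subset\ker(\chi\otimes\rho_k)\}.
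\]
These sets are closed, because $\chi\mapsto(\chi\otimes\rho_k)(b)$ is norm continuous for each $b\in\Cst(G)$. By Lemma \ref{lemrho}, they decrease and are empty for $k>n$. The ideal $I$ is the intersection of the primitive ideals containing it. By Corollary \ref{corirr}, it is therefore the ideal attached to $(C_k)$. This proves (2).

Let $I'$ be the closure of $I\cap\ell_1(G)$. It is an ideal of $\Cst(G)$, and it contains $J_{n+1}$ because the generators of $J_{n+1}$ lie in $\IC[G]$. So an irreducible representation which annihilates $I'$ is weakly equivalent to some $\chi\otimes\rho_k$. If $\chi\notin C_k$, Lemma \ref{lemsep} would give an element of $I\cap\ell_1(G)$ which it does not annihilate. Hence $\chi\in C_k$, and the representation annihilates $I$. Thus $I'=I$, which proves (3).

The last assertion of the theorem follows from Theorem \ref{thmjm} and Lemma \ref{lemadm}.
\end{proof}

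\begin{proof}[Proof of Theorem \ref{thm1}]
For $G=A$, the group $\widehat{G/A}$ is trivial. By Theorem \ref{thm2} (2) and Lemma \ref{lemrho}, the non-zero proper ideals are exactly the $\ker\rho_k$, and they decrease strictly. By Lemma \ref{lemrho} again, the non-zero ideal $J_{k+1}$ is contained in $\ker\rho_k$ but not in $\ker\rho_{k+1}$. Hence $J_{k+1}=\ker\rho_k$. The statement on generators is Lemma \ref{lemgen}.
\end{proof}

\end{document}
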